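\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\title{Short Proofs of the Stability Criterion for Self-Shrinkers and of the Instability of Anciaux's Examples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the main results of Lee and Lue \cite{LL}: the
equivalent condition for $F$-stability in arbitrary codimension, and
the instability of Anciaux's closed Lagrangian self-shrinkers. Both
come from one Taylor expansion of the $F$-functional, in which the
variation field is not required to be normal. The argument also shows
that Anciaux's immersions are unstable under Hamiltonian variations.
This removes the restrictions in Lee and Lue's theorem on Lagrangian
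variations.
\end{abstract}

\section{Introduction}
An immersion $X:\Sigma^n\to\mathbb R^m$ with mean curvature vector $H$
is a \emph{self-shrinker} if
\[
H=-\tfrac12X^{\perp}.
\]
In this case $\sqrt{1-t}\,X$ moves by mean curvature. By Huisken's
monotonicity formula \cite{Hu}, such solutions model the singularities
of the flow. To single out those which cannot be perturbed away,
Colding and Minicozzi \cite{CM} studied the functional
\[
F(\Sigma,x,t)=(4\pi t)^{-n/2}\int_\Sigma e^{-\frac{|X-x|^2}{4t}}\,d\mu .
\]
They call a self-shrinker \emph{$F$-stable} if each compactly supported
variation $\Sigma_s$ can be accompanied by variations $x_s$ of $0$ and
$t_s$ of $1$ for which
$\frac{d^2}{ds^2}\big|_{s=0}F(\Sigma_s,x_s,t_s)\geq0$.

Their theory of hypersurfaces was carried to higher codimension by
Andrews, Li and Wei \cite{ALW}, Arezzo and Sun \cite{AS}, and Lee and
Lue \cite{LL}. The following criterion is Theorems 4 and 5 of
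\cite{LL}; see also \cite{LZ}. It remains the standard test for
$F$-stability, for instance in \cite{BLZ,LeeLee}. Let $A$ be the second
fundamental form, let
\[
L^\perp V=\Delta^\perp V-\tfrac12\nabla^\perp_{X^\top}V
+\langle A_{ij},V\rangle A_{ij}+\tfrac12V ,
\]
and let $S_\Sigma$ be the space of smooth normal fields $V$ for which
$|V|$ and $|\nabla^\perp V|$ grow at most polynomially in $|X|$.

\medskip\noindent{\bf Theorem \ref{criterion}} {\it Let $\Sigma$ be a
complete self-shrinker without boundary whose volume and second
fundamental form have polynomial growth, for example a closed one. Then
$\Sigma$ is $F$-stable if and only if
$\int_\Sigma\langle V,-L^\perp V\rangle e^{-|X|^2/4}d\mu\geq0$ for all
$V\in S_\Sigma$ with
\begin{equation}\label{orth}
\int_\Sigma\langle V,H\rangle e^{-\frac{|X|^2}{4}}d\mu=0,\qquad
\int_\Sigma Ve^{-\frac{|X|^2}{4}}d\mu=0 .
\end{equation}}

As in \cite[Remark 2]{LL}, on a noncompact $\Sigma$ the integral of
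$\langle V,-L^\perp V\rangle$ is understood after one integration by
parts; see \eqref{index} below.

Lee and Lue applied the criterion to the closed Lagrangian
self-shrinkers $\gamma(s)\psi(\sigma)$ of Anciaux \cite{An}. Here
$\gamma$ is a plane curve and $\psi:M^{n-1}\to\mathbb S^{2n-1}$ is a
minimal Legendrian immersion. They proved that these examples are
$F$-unstable \cite[Theorem 6]{LL}. They obtained instability under
Lagrangian variations when $n=2$, when $n\geq7$, and when the first
integral $E$ of the equation for $\gamma$ is at least $E_{max}/\sqrt2$
\cite[Theorem 7]{LL}. Hamiltonian variations are Lagrangian, so the
next statement contains both theorems.

\medskip\noindent{\bf Theorem \ref{ham}} {\it For every $n\geq2$, each
of Anciaux's closed examples is $F$-unstable under Hamiltonian
variations.}\medskip

The example here is the immersed product $\mathbb S^1\times M$, on which
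the test fields of \cite{LL} are also defined. The product may cover
its image several times. A separate short argument, not needed for the
two theorems above, gives $F$-instability of the image as well.

\medskip\noindent{\bf Theorem \ref{image}} {\it Every immersed
self-shrinker covered by one of Anciaux's closed examples is
$F$-unstable.}\medskip

The proofs of the criterion in \cite{LL,LZ} linearize $H$, simplify the
result with several Gaussian moment identities, and compute
$L^\perp H$ and $L^\perp y^\perp$, for constant $y$, from the Codazzi
equation. All of this can be avoided by writing the Hessian $Q$ of $F$
on arbitrary $\mathbb R^m$-valued fields. Translations and dilations
are then given by the fields $y$ and $X$, whose derivatives are
trivial, and one simply substitutes them into $Q$. For
Theorem~\ref{ham} we use the test function $|\gamma|\psi$. The proof
has no cases. It does not use the second fundamental form of the
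examples, the differential equation for $\gamma$, its first integral,
or the rotational symmetry of $\gamma$, all of which enter in
\cite{LL}.

Several ingredients come from earlier work. The expansion of the area
element along a general vector field is classical \cite[\S9]{Si}, and
splitting off translations and dilations is the idea of
\cite[Lemma 4.23]{CM} and \cite{LL}. The formula in Lemma~\ref{oh}, and
the resulting link between Hamiltonian $F$-stability and the spectrum
of the drift Laplacian, are due to Li and Zhang \cite{LZ} and Yang
\cite{Ya}, following Oh \cite{Oh}. We reprove what we need, without
their use of the Gauss equation and the Ricci identity. Summing the
second variation over a family of ambient fields, as in
Theorem~\ref{image}, goes back to Simons \cite{Sim} and is also used in
\cite{ALW,LL}. Finally, $F$-instability for circular $\gamma$ also
follows from \cite{ALW}, and Lagrangian instability for orientable $M$
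with $b_1(M)\geq1$ follows from \cite{LZ}. I have not found the
eigenvalue bound of Lemma~\ref{eigen}, or Theorem~\ref{ham} in this
generality, in the literature.

\section{The variation formulae of $F$}
\subsection{Notation and preliminaries}
Throughout, $\Sigma$ satisfies the hypotheses of
Theorem~\ref{criterion}. Let $\{e_i\}$ be a local orthonormal tangent
frame and let $\partial_i$ be the derivative along $e_i$. Repeated
indices are summed. We write
\[
[f]=(4\pi)^{-n/2}\int_\Sigma f\,e^{-\frac{|X|^2}{4}}d\mu ,
\]
which is finite when $f$ has polynomial growth. Orthogonality of fields
refers to the inner product $[\langle V,W\rangle]$.

Let $\mathcal S$ be the space of smooth maps $V:\Sigma\to\mathbb R^m$
with $|V|$ and $|dV|$ of polynomial growth. It contains $X$ and the
constants. Since $|A|$ has polynomial growth, $\mathcal S$ is preserved
by $V\mapsto V^\perp$, and its normal elements form $S_\Sigma$. By
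completeness there are smooth compactly supported functions
$0\le\chi_j\le1$ with $|\nabla\chi_j|\leq1$ that are eventually equal
to $1$ on each compact set. By dominated convergence, the integrals
below are the limits of the same integrals with $\chi_jV$ in place of
$V$.

For $V\in\mathcal S$ put
\[
V_{ij}=\langle\partial_iV,e_j\rangle,\qquad \dv V=V_{ii},\qquad
\delta V=\dv V-\tfrac12\langle X,V\rangle .
\]
If $V$ is normal, then $V_{ij}=-\langle A_{ij},V\rangle$, so the
self-shrinker equation says that $\delta V=0$. For general $V$ we
therefore have
$\delta V=\delta V^\top=e^{|X|^2/4}\dv(e^{-|X|^2/4}V^\top)$. The
divergence theorem gives
\begin{equation}\label{parts}
[f\,\delta V]=-[\langle\nabla f,V\rangle]
\end{equation}
when $f$ and $|\nabla f|$ have polynomial growth. In particular
$[\delta V]=0$, and for $V=X$ this reads
\begin{equation}\label{moment}
[|X|^2]=2n[1].
\end{equation}

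\subsection{The second variation at a self-shrinker}
Define a symmetric bilinear form on $\mathcal S$ by
\begin{equation}\label{Q}
Q(V,W)=\Bigl[\langle(\partial_iV)^\perp,(\partial_iW)^\perp\rangle
-V_{ij}W_{ji}+\delta V\,\delta W-\tfrac12\langle V,W\rangle\Bigr],
\end{equation}
and write $Q(V)=Q(V,V)$.

\begin{pro}\label{second}
Let $X_s$ be any compactly supported variation of $X$, and let $x_s$,
$t_s$ be variations of $0$, $1$. Denote their velocities at $s=0$ by
$V$, $y$, $\tau$. Then
\[
D^2_{(V,y,\tau)}F:=\frac{d^2}{ds^2}\Big|_{s=0}F(\Sigma_s,x_s,t_s)
=Q\bigl(V-y-\tfrac\tau2X\bigr).
\]
\end{pro}
\begin{proof}
Put $Y_s=(X_s-x_s)/\sqrt{t_s}=X+sU+\frac{s^2}{2}W+O(s^3)$. Then
$U=V-y-\frac\tau2X$, and $U,W\in\mathcal S$ because outside a compact
set they are affine functions of $X$. We have
$F(\Sigma_s,x_s,t_s)=[e^{\ell_s}]$, where
\[
\ell_s=\tfrac12\log\det\bigl(\langle\partial_iY_s,\partial_jY_s\rangle\bigr)
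-\tfrac14\bigl(|Y_s|^2-|X|^2\bigr).
\]
The matrix here is $I+G$, with
\[
G_{ij}=s(U_{ij}+U_{ji})+s^2\bigl(\langle\partial_iU,\partial_jU\rangle
+\tfrac12W_{ij}+\tfrac12W_{ji}\bigr)+O(s^3).
\]
From $\log\det(I+G)=\tr G-\frac12\tr G^2+O(s^3)$ we obtain
\[
\ell_s=s\,\delta U+\frac{s^2}{2}\Bigl(\sum_i|(\partial_iU)^\perp|^2
-U_{ij}U_{ji}-\tfrac12|U|^2+\delta W\Bigr)+O(s^3).
\]
Hence the second derivative of $[e^{\ell_s}]$ at $s=0$ is
$Q(U)+[\delta W]=Q(U)$. Differentiation under the integral is allowed:
outside a compact set the integrand of $F$ is
$(4\pi t_s)^{-n/2}e^{-|X-x_s|^2/4t_s}$, whose first two $s$-derivatives
are bounded by $Ce^{-|X|^2/8}$ for small $s$.
\end{proof}

\begin{lem}\label{normal}
For $V,W\in\mathcal S$ we have $Q(V,W)=Q(V^\perp,W^\perp)$.
\end{lem}
\begin{proof}
Suppose that $V$ has compact support, and let $\varphi_s$ be the flow
of $V^\top$. The variation $(X+sV^\perp)\circ\varphi_s$ has velocity
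$V$ and is a reparametrization of $X+sV^\perp$. So $Q(V)=Q(V^\perp)$ by
Proposition~\ref{second}. The cutoffs $\chi_j$ extend this to
$\mathcal S$, and polarization finishes the proof.
\end{proof}

For $V\in S_\Sigma$, formula \eqref{Q} becomes the usual index form
\begin{equation}\label{index}
Q(V)=\bigl[|\nabla^\perp V|^2-|\langle A,V\rangle|^2-\tfrac12|V|^2\bigr]
=\lim_{j\to\infty}\bigl[\chi_j\langle V,-L^\perp V\rangle\bigr].
\end{equation}
The second equality holds because
$[\langle\chi_jV,-L^\perp V\rangle]=Q(\chi_jV,V)$ by integration by
parts. Up to the factor $(4\pi)^{-n/2}$, this is the integral in
Theorem~\ref{criterion}.

\section{An equivalent condition for $F$-stability}
\subsection{Translations and dilations}
The next proposition is the weak form of $L^\perp y^\perp=\frac12y^\perp$
and $L^\perp H=H$.

\begin{pro}\label{fields}
For $y\in\mathbb R^m$ and $W\in S_\Sigma$,
\[
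Q(y^\perp,W)=-\tfrac12[\langle y^\perp,W\rangle],\qquad
Q(H,W)=-[\langle H,W\rangle].
\]
\end{pro}
\begin{proof}
By Lemma~\ref{normal} it suffices to compute $Q(y,W)$ and $Q(X,W)$.
Recall that $\delta W=0$. Since $\partial_iy=0$, formula \eqref{Q}
gives $Q(y,W)=-\frac12[\langle y,W\rangle]$. Since $\partial_iX=e_i$, it
gives
$Q(X,W)=[-\dv W-\frac12\langle X,W\rangle]=-[\langle X,W\rangle]$.
\end{proof}

\subsection{The equivalent condition}
Let $K=\{y^\perp+cH:y\in\mathbb R^m,\ c\in\mathbb R\}$, a
finite-dimensional subspace of $S_\Sigma$. Condition \eqref{orth} says
that $V$ is orthogonal to $K$.

\begin{thm}\label{criterion}
$\Sigma$ is $F$-stable if and only if $Q(V)\geq0$ for every
$V\in S_\Sigma$ orthogonal to $K$.
\end{thm}
\begin{proof}
Proposition~\ref{fields} and the symmetry of $Q$ give
$[\langle H,y^\perp\rangle]=\frac12[\langle H,y^\perp\rangle]$, so this
number is zero and $Q\leq0$ on $K$. Let $P$ be the orthogonal
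projection of $S_\Sigma$ onto $K$. By the same proposition,
$Q(Z,V-PV)=0$ for $Z\in K$ and $V\in S_\Sigma$. Thus
\[
Q(V+Z)=Q(V-PV)+Q(PV+Z).
\]
By Proposition~\ref{second} and Lemma~\ref{normal} we need only
consider compactly supported normal fields $V$, and for these
$D^2_{(V,y,\tau)}F=Q(V-y^\perp+\tau H)$. Therefore
\begin{equation}\label{max}
\max_{y,\tau}D^2_{(V,y,\tau)}F=Q(V-PV).
\end{equation}
As $V-PV$ lies in $S_\Sigma$ and is orthogonal to $K$, the stated
condition implies $F$-stability.

Conversely, let $\Sigma$ be $F$-stable and let $V\in S_\Sigma$ be
orthogonal to $K$. Then $P(\chi_jV)\to PV=0$ in the finite-dimensional
space $K$, and \eqref{max} gives
\[
0\leq Q\bigl(\chi_jV-P(\chi_jV)\bigr)
=Q(\chi_jV)-Q\bigl(P(\chi_jV)\bigr)\longrightarrow Q(V).\qedhere
\]
\end{proof}

\section{The instability of Anciaux's examples}
\subsection{Anciaux's examples}
Let $J$ be multiplication by $\sqrt{-1}$ on $\mathbb C^n$, $n\geq2$. An
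$n$-dimensional submanifold is \emph{Lagrangian} if $J$ exchanges its
tangent and normal spaces. A normal field $V$ on it is a
\emph{Lagrangian} (resp.\ \emph{Hamiltonian}) variation if the one-form
$\langle JV,\cdot\rangle$ is closed (resp.\ exact). Thus $J\nabla u$ is
Hamiltonian for every function $u$.

Let $\psi:M^{n-1}\to\mathbb S^{2n-1}$ be a minimal Legendrian immersion
of a closed manifold. Minimality means that $\Delta_M\psi=-(n-1)\psi$,
whence
\begin{equation}\label{mean}
\int_M\psi\,d\mu_M=0 .
\end{equation}
The Legendrian condition means that $\psi$, together with an
orthonormal tangent frame $\varepsilon_2,\dots,\varepsilon_n$ of $M$,
is a unitary basis of $\mathbb C^n$. Let $\gamma$ be a closed curve in
$\mathbb C\setminus\{0\}$ with arclength parameter $s$, and put
$r=|\gamma|$. The immersion
\[
X(s,\sigma)=\gamma(s)\psi(\sigma),\qquad
(s,\sigma)\in\Sigma=\mathbb S^1\times M,
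\]
has the unitary tangent frame $e_1=\gamma'\psi$,
$e_k=\gamma\varepsilon_k/r$ for $k\geq2$. So it is Lagrangian, its
metric is $ds^2+r^2g_M$, and $|X|=r$. In particular the Gaussian
measure is the product of $r^{n-1}e^{-r^2/4}ds$ and $d\mu_M$.

\emph{Anciaux's closed examples} are the self-shrinkers of this form.
The curves that occur are described in \cite{An}, but we need no
further information about them. A variation may be supported on one
component, so we assume that $M$ is connected.

\subsection{The instability for Hamiltonian variations}
Let $\mathcal Lu=\delta\nabla u=\Delta u-\frac12\langle X,\nabla u\rangle$
be the drift Laplacian, which is symmetric by \eqref{parts}. For a
constant vector $y$,
\begin{equation}\label{coord}
\mathcal L\langle X,y\rangle=\delta y^\top=\delta y
=-\tfrac12\langle X,y\rangle .
\end{equation}
Also, directly from the definition of $\delta$,
\begin{equation}\label{skew}
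\delta(CX)=0\quad\text{for every skew-symmetric real linear map }C .
\end{equation}

\begin{lem}\label{oh}
On a closed Lagrangian self-shrinker,
$Q(J\nabla u)=[(\mathcal Lu)^2-|\nabla u|^2]$ for every smooth function
$u$.
\end{lem}
\begin{proof}
Put $\xi=\nabla u$ and write $\partial_i\xi=a_{ij}e_j+b_{ij}Je_j$, so
that $\partial_i(J\xi)=-b_{ij}e_j+a_{ij}Je_j$. The matrix $a$ is the
Hessian of $u$, and $b_{ij}=\langle A_{ij},J\xi\rangle$ because $J\xi$
is normal. Both are symmetric, so \eqref{Q} gives
\[
Q(\xi)=\bigl[|b|^2-|a|^2+(\mathcal Lu)^2-\tfrac12|\xi|^2\bigr],\qquad
Q(J\xi)=\bigl[|a|^2-|b|^2-\tfrac12|\xi|^2\bigr].
\]
Add these, and note that $Q(\xi)=0$ by Lemma~\ref{normal}.
\end{proof}

\begin{lem}\label{eigen}
On each of Anciaux's closed examples, the first nonzero eigenvalue
$\lambda$ of $-\mathcal L$ is less than $\frac12$.
\end{lem}
\begin{proof}
Let $\Phi=r\psi:\Sigma\to\mathbb C^n$. Then $[\Phi]=0$ by \eqref{mean},
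and $|\Phi|=|X|$. Since $|r'|\leq|\gamma'|=1$, we have
$|d\Phi|^2=(r')^2+n-1\leq n$, with strict inequality near a maximum of
$r$. Apply the variational characterization of $\lambda$ to the real
components of $\Phi$. Together with \eqref{moment}, it gives
\[
\lambda[|\Phi|^2]\leq[|d\Phi|^2]<n[1]=\tfrac12[|\Phi|^2].\qedhere
\]
\end{proof}

\begin{thm}\label{ham}
Each of Anciaux's closed examples has a Hamiltonian variation $V$ with
$D^2_{(V,y,\tau)}F<0$ for all $y$ and $\tau$.
\end{thm}
\begin{proof}
Take $u\neq0$ with $\mathcal Lu=-\lambda u$, and let $V=J\nabla u$. By
Lemmas~\ref{oh} and~\ref{eigen},
\[
Q(V)=\lambda(\lambda-1)[u^2]<0 .
\]
By \eqref{parts},
$[\langle V,W\rangle]=-[\langle\nabla u,JW\rangle]=[u\,\delta(JW)]$ for
any field $W$. For $W=X$ this vanishes by \eqref{skew}. For a constant
$W=y$ it equals $-\frac12[u\langle X,Jy\rangle]$, which vanishes by
\eqref{coord} because $\lambda\neq\frac12$. Hence $V$ is orthogonal to
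$K$, and \eqref{max} completes the proof.
\end{proof}

\subsection{The instability of the image}
For $n=2$ and circular $\gamma$, the product is a multiple cover of the
Clifford torus, which is Hamiltonian $F$-stable \cite{LZ,Ya}. So
Theorem~\ref{ham} does not pass to quotients. For unrestricted
variations, a linear map of $\mathbb C^n$ provides a field that does.

\begin{thm}\label{image}
Let $X$ be one of Anciaux's closed examples, and suppose that
$X=X'\circ\pi$ for a covering $\pi:\Sigma\to\Sigma'$ and an immersion
$X'$. Then $\Sigma'$ is $F$-unstable.
\end{thm}
\begin{proof}
We find a traceless Hermitian matrix $B$ such that $(BX)^\perp$ is
orthogonal to $K$ and $Q(BX)<0$. This suffices by
Lemma~\ref{normal} and Theorem~\ref{criterion}, since the field
descends to $\Sigma'$ and the integrals are only divided by the degree
of $\pi$.

Let $B$ be traceless Hermitian. In the unitary frame $\{e_i\}$ we have
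$Be_i=p_{ij}e_j+q_{ij}Je_j$, with $p$ symmetric and traceless and $q$
skew-symmetric. Thus $\delta(BX)=-\frac12\langle BX,X\rangle$. Its
integral vanishes, so $\int_M\langle B\psi,\psi\rangle d\mu_M=0$. Next,
$X^\perp=\langle X,Je_1\rangle Je_1=\beta(s)\psi$ for a complex function
$\beta$. Hence
$\langle BX,X^\perp\rangle=\mathrm{Re}(\gamma\bar\beta)\langle B\psi,\psi\rangle$
integrates to zero. Finally $J(y^\perp)=\nabla\langle X,Jy\rangle$ and
$JB$ is skew-symmetric, so \eqref{parts} and \eqref{skew} give
\[
[\langle BX,y^\perp\rangle]=-[\langle X,Jy\rangle\,\delta(JBX)]=0 .
\]
Therefore $(BX)^\perp$ is orthogonal to $K$ for every such $B$.

By \eqref{Q},
\[
Q(BX)=\bigl[|q|^2-|p|^2+\tfrac14\langle BX,X\rangle^2-\tfrac12|BX|^2\bigr].
\]
Give the Hermitian matrices the inner product $\tr(BB')$. Summed over
an orthonormal basis of all of them, the quantities $|q|^2-|p|^2$,
$\langle BX,X\rangle^2$ and $|BX|^2$ give $-n$, $|X|^4$ and $n|X|^2$.
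The matrix $I/\sqrt n$ contributes $-1$, $|X|^4/n$ and $|X|^2/n$. So for
an orthonormal basis $\{B_k\}$ of the traceless ones,
\[
\sum_kQ(B_kX)
=\tfrac{n-1}{n}\bigl[-n+\tfrac14|X|^4-\tfrac{n+1}2|X|^2\bigr]
=\tfrac{n-1}{n}\,Q(X).
\]
The last equality follows from \eqref{moment} and
$Q(X)=[-n+(n-\frac12|X|^2)^2-\frac12|X|^2]$. By Lemma~\ref{normal} and
Proposition~\ref{fields}, $Q(X)=-[|X^\perp|^2]$. This is negative, since
$X^\perp=X\neq0$ at a maximum of $|X|$. Hence $Q(B_kX)<0$ for some $k$.
\end{proof}

\end{document}
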